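\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\TT{{\mathcal T}}
\def\Kb{{\overline K}}
\def\Ob{{\overline{\mathcal O}}}
\def\kb{{\overline k}}
\def\mb{{\overline{\mathfrak m}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Galois representations and leading terms]{Local Galois representations in a family are determined by finitely many leading terms}
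\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every family of varieties we attach finitely many polynomials in the parameters, with the following property. Over any Henselian valued field of characteristic zero, the first few digits of their values determine the Galois action on the compactly supported \'etale cohomology of a fiber. The polynomials and the precision depend neither on the field, nor on the fiber, nor on the prime $\ell$ different from the residue characteristic. A version using the roots of one auxiliary polynomial holds in all characteristics, and also for nearby cycles. It extends a theorem of Dokchitser, Dokchitser, Maistret and Morgan from hyperelliptic curves to all families, with arbitrary wild ramification. Over a $p$-adic field, we show that the semisimplified Galois representation is a semialgebraic function of the parameter taking finitely many values.
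\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $K$ be a Henselian valued field, of any rank and characteristic, with valuation ring $\O$ and maximal ideal $\m$. The valuation extends uniquely to an algebraic closure $\Kb$. We write $\Ob$, $\mb$ and $\kb$ for the valuation ring, maximal ideal and residue field of $\Kb$, and put $G_K:=\Aut(\Kb/K)$. We ask how much one has to know about the equations of a variety over $K$ in order to know the action of $G_K$ on its \'etale cohomology.

Throughout, $A$ is a finitely generated ring and
\[
f\colon X\to S:=\Spec A
\]
is a separated morphism of finite type. Every separated family of finite type over an affine $K$-variety is a pull-back of such a family. For $s\in S(K)$ we put
\[
H^i_c(s,\Lambda):=H^i_c(X_s\otimes_K\Kb,\Lambda).
\]

\subsection{A main result}

The basic general fact about the dependence on $s$ is due to Kisin.

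\begin{thm}[Kisin \cite{Kisin}]\label{T:Kisin}
Let $K$ be a finite extension of $\Q_p$, let $\ell\neq p$, and let $\mathcal F$ be a lisse $\Z_\ell$-sheaf on a $K$-variety $Y$. The isomorphism class of the $G_K$-module $\mathcal F_{\overline y}$ is a locally constant function of $y\in Y(K)$.
\end{thm}

This is a statement about one point at a time. It does not describe the sets on which the representation is constant, and these sets shrink as the fibers degenerate. For elliptic curves much more is known: Tate's algorithm \cite{Tate} reads off the reduction type and the conductor from valuations and residues of expressions in the coefficients. Our main result shows that the Galois representations of an arbitrary family are governed by a finite list of polynomials.

\begin{thm}\label{T:values}
There are an integer $M\geq1$ and elements $g_1,\dots,g_r\in A$, depending only on $f$, with the following property. Let $K$ be a Henselian valued field, and let $s,s'\in S(K)$ satisfy
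\[
g_j(s')\in g_j(s)\cdot(1+M\m)\qquad(1\leq j\leq r).
\]
Then, for all $i$ and all positive integers $n$ invertible in $\O$, there are $G_K$-equivariant isomorphisms
\[
H^i_c(s,\Z/n\Z)\cong H^i_c(s',\Z/n\Z)
\]
compatible with cup products and with change of $n$. In particular $H^i_c(s,\Z_\ell)\cong H^i_c(s',\Z_\ell)$ for every prime $\ell$ invertible in $\O$.
\end{thm}

The fibers need not be smooth or proper, and $s$ need not be integral. The precision is relative and bounded. Over $\Q_p$, one needs the valuation and the first $v_p(M)+1$ digits of each $g_j(s)$, however close $s$ is to a degenerate fiber. For $p\nmid M$ the first digit suffices. The conclusion concerns the integral representations, so it covers the monodromy operator, the conductor and the torsion in the cohomology of inertia.

\subsection{Roots in place of values}

Theorem \ref{T:values} says nothing if $M=0$ in $K$, and no statement of that shape can hold in all characteristics (Example \ref{E:sharp}). The right general form is suggested by the theory of cluster pictures. For $x,y\in\Kb$ we write
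\[
x\sim y\quad\Longleftrightarrow\quad y\in x\cdot(1+\mb),
\]
and say that $x$ and $y$ have the same \emph{leading term}.

\begin{thm}[{Dokchitser--Dokchitser--Maistret--Morgan \cite[Theorem 19.1]{DDMM}}]\label{T:DDMM}
Let $K$ be a local field of odd residue characteristic $p$. Let $y^2=cQ(x)$ and $y^2=c'Q'(x)$ be hyperelliptic curves over $K$, with $Q,Q'$ monic and $c/c'$ a square. Suppose that there is a $G_K$-equivariant bijection $\alpha\mapsto\alpha'$ from the roots of $Q$ to those of $Q'$ such that $\alpha-\beta\sim\alpha'-\beta'$ for all roots $\alpha,\beta$. Then the two curves have isomorphic $\ell$-adic Galois representations for all $\ell\neq p$.
\end{thm}

\begin{defn}\label{D:test}
A \emph{test system} over $A$ is a pair $\TT=(Q,H)$, where $Q\in A[T]$ is monic of some degree $d\geq0$ and $H\subset A[T_1,\dots,T_d]$ is a finite set. Two points $s,s'\in S(K)$ are \emph{$\TT$-equivalent} if there are factorizations $Q_s=\prod_i(T-\alpha_i)$ and $Q_{s'}=\prod_i(T-\alpha'_i)$ over $\Kb$ such that
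\begin{enumerate}
\item $\sigma\alpha_i=\alpha_j$ if and only if $\sigma\alpha'_i=\alpha'_j$, for all $\sigma\in G_K$ and all $i,j$;
\item $h(s,\alpha_1,\dots,\alpha_d)\sim h(s',\alpha'_1,\dots,\alpha'_d)$ for all $h\in H$.
\end{enumerate}
\end{defn}

We treat rigid analytic fibers at the same time. For $s\in S(\O)$ put
\[
H^i_\Psi(s,\Lambda):=H^i_c(X_s\otimes_\O\kb,R\Psi\Lambda),
\]
where $R\Psi\Lambda$ is the complex of nearby cycles of $X_s\otimes_\O\Ob$. If $K$ is complete of rank one, this is the compactly supported cohomology of the geometric generic fiber of the formal completion of $X_s$ \cite[Theorem 5.7.8]{Huber}. Tubular neighborhoods of varying radius are an example. Given functions $z_1,\dots,z_q$ on $X$, the equations $z_j=uw_j$ define a family in $X\times\A^1_u\times\A^q_w$ over $S\times\A^1_u$. Its rigid fiber at $(s,u)$ is the tube $\{\max_j|z_j|\leq|u|\}$.

\begin{thm}\label{T:roots}\
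\begin{enumerate}
\item There is a test system $\TT$ over $A$ such that the conclusion of Theorem \ref{T:values} holds for every Henselian valued field $K$ and all $\TT$-equivalent points $s,s'\in S(K)$.
\item Let $p$ be a prime or $0$. There is a test system $\TT$ over $A$ with the following property. For every Henselian valued field $K$ of residue characteristic $p$ and all $\TT$-equivalent $s,s'\in S(\O)$, there are $G_K$-equivariant isomorphisms
\[
H^i_\Psi(s,\Z/n\Z)\cong H^i_\Psi(s',\Z/n\Z)
\]
for all $i$ and all $n$ invertible in $\O$, compatible with change of $n$.
\end{enumerate}
\end{thm}

By Proposition \ref{P:Krasner}, $\TT$-equivalence is implied by a condition of the kind used in Theorem \ref{T:values}. Hence (1) implies Theorem \ref{T:values}, and (2) implies its analogue for nearby cycles in a fixed residue characteristic.

\subsection{Families over a $p$-adic field}

Let $K$ be a finite extension of $\Q_p$. A subset of $S(K)$ is \emph{semialgebraic} if it is a finite Boolean combination of sets of the form $\{s\mid g(s)\text{ is an $e$-th power in }K\}$, with $g\in A\otimes K$ and $e\geq 1$.

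\begin{thm}\label{T:semialg}
Let $K$ be a finite extension of $\Q_p$. There is a finite partition of $S(K)$ into semialgebraic sets such that, for all $i$ and all primes $\ell\neq p$, the semisimplifications of the $G_K$-modules $H^i_c(s,\Q_\ell)$ and $H^i_c(s,\F_\ell)$ are constant on each part.
\end{thm}

Thus Frobenius traces, inertial types and Swan conductors are semialgebraic functions of $s$. Where the weight-monodromy conjecture is known, the monodromy operator is controlled as well.

\begin{cor}\label{C:density}
Let $S$ be an affine open subscheme of $\A^m_\Z$ and let $f$ be smooth and proper. Fix $i$ and $\ell\neq p$. Assume that $i\leq2$, or that the fibers are complete intersections in a projective space, or more generally that the weight-monodromy conjecture holds for $H^i_c(s,\Q_\ell)$ for all $s\in S(\Q_p)$. Let $\Sigma$ be the set of $s\in\Z_p^m\cap S(\Q_p)$ for which $H^i_c(s,\Q_\ell)$ has a prescribed conductor, local $L$-factor or root number. Then $\Sigma$ is semialgebraic, its Haar measure is a rational number, and
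\[
\sum_{\nu\geq0}\#(\Sigma\bmod p^\nu)\,T^\nu\in\Q(T).
\]
\end{cor}

For instance, for every $p$, degree and dimension, the proportion of hypersurfaces over $\Z_p$ with a given conductor is rational.

\begin{rem}
The problem that motivates \cite{Ito} is the weight-monodromy conjecture, and we fall short of it: no new case of that conjecture, or of its torsion analogue, is proved here. Nor do we compare the representations for different $\ell$. What is independent of $\ell$ is the list of invariants that determines them. This list comes from alterations, and we give no bound for its size.
\end{rem}

\subsection{The method and earlier work}

Theorem \ref{T:DDMM} is proved by writing down a semistable model together with its Galois action. Cowland Kellock \cite{CK} showed that the underlying cluster picture is determined by the valuations of finitely many polynomials in the coefficients. In higher dimension no such models are available, and we work on the base instead.

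Over each stratum of $S$ we find a regular scheme $P$ with a normal crossings divisor $D$ and an action of a finite group $G$, on which all the relevant sheaves are tame. For nearby cycles this rests on Ito's uniform version \cite{Ito} of the theorems of Orgogozo \cite{Org06,Org19}. If two $\Ob$-points of $P$ have the same reduction, and the equations of $D$ have the same leading terms at them, then they are joined by a canonical tame path. All wild ramification is carried by the way $G_K$ moves these points inside their $G$-orbits. If it moves both in the same way, the path is Galois invariant. Both conditions can be expressed by a test system.

Several of these ideas have a history. The canonical path is a variant of Deligne's tangential base points \cite{Del89}, and of Nakayama's theorem \cite{Nakayama} that nearby cycles of a log smooth family depend only on the log special fiber. Wild ramification was controlled through a finite group acting on a compactification by Vidal \cite{Vidal} and by Kato and Saito \cite{KS}. The passage from roots to values is a form of the isomorphism theorems for Henselian fields of Basarab \cite{Basarab} and Kuhlmann \cite{Kuhlmann}.

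\subsection{The organization of this paper}

Section \ref{S:test} contains two formal lemmas on test systems. The canonical path is constructed in Section \ref{S:path}. In Section \ref{S:nearby} we turn the cohomology of nearby cycles into tame sheaves on the base and construct the schemes $P$. Theorems \ref{T:values} and \ref{T:roots} are proved in Section \ref{S:proofs}, and the results over $p$-adic fields in Section \ref{S:padic}. Appendix \ref{S:app} supplies the valuation theory.

\section{Test systems}\label{S:test}

The relation $\sim$ is an equivalence relation compatible with products and quotients. Suppose that $x\sim y$. If $x=0$, then $y=0$. If $x\in\Ob$, then $y\in\Ob$ and $x\equiv y\bmod\mb$. A test system of degree $0$ just imposes finitely many conditions $g(s)\sim g(s')$ with $g\in A$.

\begin{lem}\label{L:refine}
For test systems $\TT_1$ and $\TT_2$, there is a test system $\TT$ such that $\TT$-equivalent points are both $\TT_1$-equivalent and $\TT_2$-equivalent.
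\end{lem}

\begin{proof}
Write $\TT_k=(Q_k,H_k)$ and $d_k=\deg Q_k$, and put $Q:=Q_1Q_2$. Consider the elements of $H_1$ in the first $d_1$ variables, the elements of $H_2$ in the last $d_2$ variables, and the coefficients in $T$ of
\[
Q_1-\prod_{i\leq d_1}(T-T_i)\qquad\text{and}\qquad Q_2-\prod_{i>d_1}(T-T_i).
\]
Let $H$ consist of these polynomials and their images under all permutations of the variables. Let $\alpha,\alpha'$ be as in Definition \ref{D:test}. We may reorder both by the same permutation so that $Q_{1,s}=\prod_{i\leq d_1}(T-\alpha_i)$. The above coefficients then vanish at $(s,\alpha)$, hence at $(s',\alpha')$, and the claim follows.
\end{proof}

For a scheme $V$, the group $G_K$ acts on $V(\Kb)$ by $w(\sigma a)=\sigma(w(a))$ for functions $w$. This action commutes with automorphisms of $V$.

\begin{lem}\label{L:lift}
Let $B$ be a localization of a quotient of $A$. Let $V=\Spec C$ be a finite $B$-scheme with an action of a finite group $G$ over $B$, and let $W\subset C$ be a finite set. There is a test system $\TT$ over $A$ with the following property. Let $s,s'\colon A\to K$ be $\TT$-equivalent points that both factor through $B$. Then, for every $a\in V(\Kb)$ above $s$, there is $a'\in V(\Kb)$ above $s'$ such that
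\begin{enumerate}
\item $w(a)\sim w(a')$ for all $w\in W$;
\item if $\sigma\in G_K$ and $g\in G$ satisfy $\sigma a=ga$, then $\sigma a'=ga'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose generators $z_1,\dots,z_m$ of the $B$-algebra $C$ that are permuted by $G$. After multiplying all of them by one element of $A$ invertible in $B$, we may assume that they are roots of a monic polynomial $Q\in A[T]$. Let $d$ be its degree. Write
\[
C=B[Z_1,\dots,Z_m]/(\rho_1,\dots,\rho_e),\qquad w=\widetilde w(z_1,\dots,z_m)/b_w\quad(w\in W),
\]
where $\rho_j,\widetilde w\in A[Z_1,\dots,Z_m]$ and $b_w\in A$ is invertible in $B$. Let $H$ consist of the $b_w$ and of all the polynomials $\rho_j(T_{i_1},\dots,T_{i_m})$ and $\widetilde w(T_{i_1},\dots,T_{i_m})$ with $1\leq i_1,\dots,i_m\leq d$.

Given $a$, choose indices with $z_k(a)=\alpha_{i_k}$. The $\rho_j$ vanish at $(s,\alpha_{i_1},\dots,\alpha_{i_m})$, hence at $(s',\alpha'_{i_1},\dots,\alpha'_{i_m})$. So $z_k(a'):=\alpha'_{i_k}$ defines a point above $s'$, and it satisfies (1). If we write $g^*z_k=z_{g(k)}$, then the equality $\sigma a=ga$ says that $\sigma\alpha_{i_k}=\alpha_{i_{g(k)}}$ for all $k$. Thus (2) follows from Definition \ref{D:test} (1).
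\end{proof}

\section{Tame sheaves and congruent points}\label{S:path}

Let $P$ be a regular separated Noetherian scheme, $D\subset P$ a strict normal crossings divisor, and $P^\circ:=P\setminus D$. For a geometric point $x$ of $P$, let $P_{(x)}$ be the strict localization and put $P^\circ_{(x)}:=P_{(x)}\times_PP^\circ$. This scheme is regular and connected.

By a \emph{local system} we mean a locally constant sheaf of finite abelian groups. A local system on $P^\circ_{(x)}$ is called \emph{tame} if the order of its monodromy group is invertible at $x$. It is called \emph{unipotent} if it is an iterated extension of constant sheaves. The monodromy group of a unipotent local system of $\Z/n\Z$-modules has order dividing a power of $n$. Such a local system is therefore tame if $n$ is invertible at $x$.

Let $t_1,\dots,t_e$ be local equations for the components of $D$ through $x$. For $m$ invertible at $x$, let
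\[
P_m\to P^\circ_{(x)}
\]
be the Galois covering with group $\mu_m^e$ given by $u_j^m=t_j$ $(1\leq j\leq e)$. By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, every connected finite \'etale covering of $P^\circ_{(x)}$ that is tamely ramified at the generic points of $D$ is dominated by some $P_m$. In particular every tame local system becomes constant on some $P_m$. Moreover, if the generic points of $D$ have characteristic $0$, then every local system on $P^\circ_{(x)}$ is tame.

We regard $P(\Ob)$ as a subset of $P(\Kb)$.

\begin{defn}
Two points $a,a'\in P(\Ob)\cap P^\circ(\Kb)$ are \emph{congruent} if they have the same reduction $x\in P(\kb)$ and $t_j(a)\sim t_j(a')$ for $1\leq j\leq e$.
\end{defn}

The ring $\Ob$ is strictly Henselian, so $a$ and $a'$ lift canonically to local morphisms $\Spec\Ob\to P_{(x)}$. Their generic points are geometric points of $P^\circ_{(x)}$, again denoted by $a$ and $a'$. A unit $v$ on $P_{(x)}$ satisfies $v(a)\sim v(a')$. Hence the definition does not depend on the choice of the $t_j$.

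\begin{lem}\label{L:path}
Let $a,a'$ be congruent, with reduction $x$. For tame local systems $\mathcal F$ on $P^\circ_{(x)}$ there are isomorphisms
\[
\tau_{a,a'}\colon\mathcal F_a\to\mathcal F_{a'},
\]
functorial in $\mathcal F$ and compatible with tensor products. Their formation commutes with automorphisms of the pair $(P,D)$ and with automorphisms of the valued field $\Kb$.
\end{lem}

\begin{proof}
For $m$ invertible in $\Ob$, the $m$-th power map is bijective on $1+\mb$. Hence, for each point $b$ of $P_m$ above $a$, there is a unique point $b'$ above $a'$ with
\[
u_j(b)\sim u_j(b')\qquad(1\leq j\leq e).
\]
The bijections $b\mapsto b'$ commute with $\mu_m^e$ and with the maps $P_{mm'}\to P_m$. Choose $m$ such that $\mathcal F$ is constant on $P_m$, and define $\tau_{a,a'}$ as the composite
\[
\mathcal F_a\xleftarrow[\cong]{\ b^*\ }\Gamma(P_m,\mathcal F)\xrightarrow[\cong]{\ b'^*\ }\mathcal F_{a'}.
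\]
It is independent of $b$ and $m$, functorial, and compatible with tensor products.

Another system of equations has the form $v_jt_j$ with units $v_j$, up to order. Each $v_j$ has an $m$-th root $v_j^{1/m}$ on $P_{(x)}$, and the new coordinates on $P_m$ are $v_j^{1/m}u_j$. Since $v_j^{1/m}(a)\sim v_j^{1/m}(a')$, the bijection $b\mapsto b'$ does not change. So $\tau_{a,a'}$ involves no choices, and the last assertion follows by transport of structure.
\end{proof}

Congruence can be detected by finitely many functions.

\begin{lem}\label{L:detect}
Assume that $P$ is of finite type over a subring $R\subset\Q$, and let $V=\Spec C$ be an affine open subset of $P^\circ$. There is a finite set $W\subset C$ with the following property. Suppose that $\O$ is an $R$-algebra, that $a\in P(\Ob)\cap V(\Kb)$, and that $a'\in V(\Kb)$ satisfies $w(a)\sim w(a')$ for all $w\in W$. Then $a'\in P(\Ob)$, and $a$ and $a'$ are congruent.
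\end{lem}

\begin{proof}
Cover $P$ by finitely many affine open subsets $P_\lambda$ on which every component of $D$ is principal. Let $Y_\lambda$ be a finite set of generators of the $R$-algebra $\Gamma(P_\lambda,\O_P)$ that contains an equation for each component. Cover $P_\lambda\cap V$ by finitely many principal open subsets $\Spec C[1/c]$. On each of them write every $y\in Y_\lambda$ as $b/c^k$ with $b\in C$. Let $W$ be the set of all $b$ and $c$ that occur.

Since $\Ob$ is local, $a\in P_\lambda(\Ob)$ for some $\lambda$. Choose one of the corresponding elements $c$ with $c(a)\neq0$. Then $c(a')\neq0$, so $a'\in P_\lambda(\Kb)$, and $y(a)\sim y(a')$ for all $y\in Y_\lambda$. It follows that $y(a')\in\Ob$ and $y(a')\equiv y(a)\bmod\mb$. This gives both assertions.
\end{proof}

\section{Nearby cycles as tame sheaves on the base}\label{S:nearby}

In this section $p$ is a prime or $0$, with $\Z_{(0)}=\Q$, and $\Lambda=\Z/n\Z$.

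\subsection{Nearby cycles over general bases}

Let $Y\to Z$ be a separated morphism of finite type. Let $T$ be a strictly local $Z$-scheme with closed point $x$. Let $t$ be a geometric point of $T$ whose field is a separable closure of the residue field of its image. With the natural morphisms $\iota\colon Y_x\to Y_T$ and $j\colon Y_{T_{(t)}}\to Y_T$, put
\[
R\Psi_{T,t}:=\iota^*Rj_*\Lambda,\qquad\Phi^i_T(t):=H^i_c(Y_x,R\Psi_{T,t}).
\]
A $T$-morphism $T_{(t')}\to T_{(t)}$ induces a map $\Phi^i_T(t)\to\Phi^i_T(t')$. In particular the absolute Galois group of the point under $t$ acts on $\Phi^i_T(t)$. For $b\in Z(\Ob)$, we write $H^i_\Psi(b,\Lambda)$ for the value of $\Phi^i_{\Spec\Ob}$ at the generic point. This agrees with the notation of the introduction.

\begin{thm}[{Ito \cite[Theorem 1.6]{Ito}}]\label{T:Ito}
Assume that $Z$ is Noetherian and excellent. There is an alteration $Z'\to Z$ such that the following hold for all $n$ invertible on $Z$.
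\begin{enumerate}
\item Let $q\colon T'\to T$ be a local morphism of strictly local $Z'$-schemes, and $t'$ a geometric point of $T'$ with image $t$. Then $q^*R\Psi_{T,t}\to R\Psi_{T',t'}$ is an isomorphism.
\item Let $T$ be a strictly local $Z'$-scheme. Each cohomology sheaf of $R\Psi_{T,t}$ has a finite Galois stable filtration with trivial Galois action on the graded pieces.
\end{enumerate}
\end{thm}

Compactly supported cohomology is invariant under extension of separably closed fields. So (1) gives $\Phi^i_T(t)\cong\Phi^i_{T'}(t')$. We also need generic local acyclicity, uniformly in $n$.

\begin{lem}\label{L:acyclic}
Assume that $Z$ is integral and Noetherian. There is a dense open subset $U_0\subset Z$ with the following property. Let $E$ be a valuation ring with algebraically closed fraction field $\Omega$, let $\Spec E\to U_0$ be a morphism, and let $j\colon Y_\Omega\to Y_E$ be the natural morphism. Then $\Lambda\to Rj_*\Lambda$ is an isomorphism for every $n$ invertible in $E$.
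\end{lem}

\begin{proof}
Let $N$ bound the dimensions of the fibers of $Y\to Z$. By Artin's vanishing theorem for affine varieties over $\Omega$, we have $R^qj_*\Lambda=0$ for $q>N$.

By \cite[Theorem 4.1]{dJ96} and the construction of \cite[6.2]{Del74}, after a finite extension of the function field of $Z$, the generic fiber of $Y$ has an $(N+1)$-truncated proper hypercovering by smooth varieties. Spread it out and take the coskeleton. We obtain a dense open $U_0\subset Z$, a finite surjective morphism $U'\to U_0$, and a proper hypercovering of $Y_{U'}$ whose terms of degree at most $N+1$ are smooth over $U'$. Since $E$ is integrally closed in the algebraically closed field $\Omega$, the morphism $\Spec E\to U_0$ lifts to $U'$. This gives a proper hypercovering $\beta\colon Y_\bullet\to Y_E$.

Let $\Delta$ be the cone of $\Lambda\to Rj_*\Lambda$ on $Y_E$, and let $\Delta_m$ be the analogous cone on $Y_m$. Every localization of $E$ at a prime is strictly Henselian with fraction field $\Omega$, so the analogous cone on $\Spec E$ is zero. By smooth base change, $\Delta_m=0$ for $m\leq N+1$. Cohomological descent over $E$ and over $\Omega$ gives a spectral sequence
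\[
R^q\beta_{m*}\Delta_m\Rightarrow\mathcal H^{m+q}(\Delta).
\]
Its terms vanish unless $m\geq N+2$ and $q\geq-1$. Hence $\mathcal H^k(\Delta)=0$ for $k\leq N$. For $k>N$ we have $\mathcal H^k(\Delta)=R^kj_*\Lambda=0$.
\end{proof}

\begin{prop}\label{P:sheaf}
Let $Z$ be integral, Noetherian and excellent, let $Z'$ and $U_0$ be as above, and let $n$ be invertible on $Z$. Let $T$ be a normal Noetherian strictly local $Z'$-scheme, and $T^\circ\subset T$ a non-empty open subset mapping to $U_0$. There is a unipotent local system $\mathcal E^i_T$ on $T^\circ$ with identifications
\[
(\mathcal E^i_T)_t=\Phi^i_T(t)
\]
for the geometric points $t$ of $T^\circ$, compatible with specialization maps. It depends only on $Y_T\to T$ and $T^\circ$, and it is functorial for change of $n$. For a local morphism $a\colon\Spec\Ob\to T$ with generic point in $T^\circ$ and image $b\in Z(\Ob)$, we have canonically
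\[
(\mathcal E^i_T)_a=H^i_\Psi(b,\Lambda).
\]
\end{prop}

\begin{proof}
Let $\overline\eta$ be a geometric generic point of $T$, with Galois group $\Gamma$, and put $\Phi:=\Phi^i_T(\overline\eta)$. This is a discrete $\Gamma$-module, because $R\Psi_{T,\overline\eta}$ is a filtered colimit over the finite separable extensions of the function field. By Theorem \ref{T:Ito} (2) and the hypercohomology spectral sequence, $\Phi$ is an iterated extension of trivial $\Gamma$-modules.

The group $\Phi$ is finite. This is clear if $\dim T=0$. Otherwise $T$ is dominated by a strictly Henselian discrete valuation ring, and we apply Theorem \ref{T:Ito} (1) and the constructibility of nearby cycles \cite[Th.\ finitude, 3.2]{SGA4half}.

Let $t$ be a geometric point of $T^\circ$ and $\epsilon\colon\overline\eta\to T_{(t)}$ a $T$-morphism. We claim that
\[
\epsilon^*\colon\Phi^i_T(t)\to\Phi
\]
is bijective. Let $\Omega$ be an algebraic closure of the field of $\overline\eta$. Choose a valuation ring $E_1$ of $\Omega$ dominating the local ring of $T_{(t)}$, embedded by $\epsilon$. In the residue field of $E_1$, choose a valuation ring dominating the image of the local ring of $T$, and let $E\subset E_1$ be its inverse image. Then $E$ is a valuation ring of $\Omega$, the morphism $T':=\Spec E\to T$ is local, and $E_1$ is the strict localization of $T'$ at a point $t'$ above $t$. By Theorem \ref{T:Ito} (1), the map $\epsilon^*$ is identified with $\Phi^i_{T'}(t')\to\Phi^i_{T'}(\Spec\Omega)$. The latter is induced by $\Lambda\to Rj_*\Lambda$ on $Y_{E_1}$. Since $\Spec E_1$ maps to $U_0$, the claim follows from Lemma \ref{L:acyclic}.

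By the claim, the stabilizer of $\epsilon$ in $\Gamma$ acts trivially on $\Phi$. These stabilizers are the inertia groups of the points of the normal scheme $T^\circ$. Hence $\Gamma$ acts through $\pi_1(T^\circ,\overline\eta)$, and $\Phi$ defines a unipotent local system $\mathcal E^i_T$. Each $\epsilon$ identifies both $(\mathcal E^i_T)_t$ and $\Phi^i_T(t)$ with $\Phi$. The resulting identification of these two groups is independent of $\epsilon$, since $\Gamma$ permutes the possible $\epsilon$ transitively. It is compatible with specialization by construction. The last assertion is Theorem \ref{T:Ito} (1) for the morphism $a$.
\end{proof}

\subsection{Regular covers}

We use equivariant alterations in the following form. We write $k(Z)$ for the function field of an integral scheme $Z$.

\begin{thm}[{de Jong \cite[Theorem 5.13 and Corollary 5.15]{dJ97}}]\label{T:deJong}
Let $Z$ be integral, separated and of finite type over $\Z_{(p)}$. Let $Z'\to Z$ be an alteration and $U_0\subset Z$ a dense open subset. There exist a regular integral scheme $P$, an alteration $\pi\colon P\to Z$ factoring through $Z'$, a finite group $G$ of $Z$-automorphisms of $P$ with $k(P)^G/k(Z)$ purely inseparable, and a $G$-stable strict normal crossings divisor $D\supset\pi^{-1}(Z\setminus U_0)$.
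\end{thm}

The cited statement starts from a Galois alteration of $Z$. One that dominates $Z'$ is obtained as follows. Assume that $Z'$ is integral, and let $L/k(Z)$ be a finite normal extension containing $k(Z')$. Map $\Spec L$ to a fiber power of $Z'$ over $Z$ by all the conjugate embeddings, and normalize the closure of the image in $L$. As $L$ is arbitrary, we may require $k(P)$ to contain any given finite extension of $k(Z)$.

\begin{defn}\label{D:cover}
Let $Z$ be an integral affine scheme of finite type over a subring $R\subset\Q$. A \emph{regular cover} of $Z$ consists of a regular integral separated $R$-scheme $P$ of finite type, a strict normal crossings divisor $D$, a finite group $G$ of automorphisms of $(P,D)$, a $G$-invariant morphism $\pi\colon P^\circ\to Z$, and a non-empty principal open subset $U\subset Z$. We require that
\[
V:=\pi^{-1}(U)\to U
\]
be finite and surjective, and that $G$ act transitively on its geometric fibers.
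\end{defn}

\begin{prop}\label{P:cover}
Let $Z$ be an integral affine scheme and $h\colon Y\to Z$ a separated morphism of finite type.
\begin{enumerate}
\item Let $Z$ be of finite type over $\Z_{(p)}$. There is a regular cover such that $\pi$ extends to a proper $G$-invariant morphism $P\to Z$, and Proposition \ref{P:sheaf} applies to $(T,T^\circ)=(P_{(x)},P^\circ_{(x)})$ for every geometric point $x$ of $P$.
\item Let $Z$ be of finite type over $\Z_{(p)}$. There is a regular cover, with $P$ proper over $\Z_{(p)}$, such that $R^ih_!\Lambda$ pulls back to a unipotent local system on $P^\circ_{(x)}$ for all $x$, all $i$ and all $n$ invertible in $\Z_{(p)}$. We may assume that $k(P)$ contains a given finite extension of $k(Z)$.
\item Let $Z$ be flat and of finite type over $\Z$. There are $N\geq1$ and a regular cover of $Z[1/N]$, with $P$ proper over $\Z[1/N]$, such that $R^ih_!\Lambda$ pulls back to a tame local system on $P^\circ_{(x)}$ for all $x$, all $i$ and all $n$ invertible at $x$.
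\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Theorem \ref{T:deJong} to the alteration of Theorem \ref{T:Ito} and the open subset of Lemma \ref{L:acyclic}. Choose $U$ so small that it avoids $\pi(D)$, that $V\to U$ is finite, and that $V/G\to U$ is radicial. Then $G$ is transitive on the geometric fibers of $V\to U$.

(2) Let $\overline Z$ be an integral projective closure of $Z$ over $\Z_{(p)}$. By Nagata's theorem, $Y$ is open in a proper $\overline Z$-scheme $\overline Y$. Let $\partial Y$ be its complement. Carry out the construction of (1) for the proper morphism
\[
\overline h\colon\overline Y\sqcup\partial Y\to\overline Z,
\]
with $U_0\subset Z$. For $T=P_{(x)}$, proper base change identifies $\Phi^i_T(t)$ with $(R^i\overline h_*\Lambda)_t$, compatibly with specialization. By Proposition \ref{P:sheaf}, the constructible sheaf $R^i\overline h_*\Lambda$ pulls back to a unipotent local system on $P^\circ_{(x)}$. The same then holds for its direct summands coming from $\overline Y$ and $\partial Y$. Unipotent local systems are stable under kernels, cokernels and extensions. So the long exact sequence of the pair $(\overline Y,\partial Y)$ gives the assertion.

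(3) We argue as in \cite[Section 3]{KL}. By resolution of singularities, the generic fiber of $h$ has a finite filtration by closed subsets whose successive differences are complements of strict normal crossings divisors in smooth proper varieties. Spread this out over a principal open subset $U\subset Z$ that is smooth over $\Z$. By smooth and proper base change and the long exact sequences, $R^ih_!\Lambda$ is a local system on $U[1/n]$ for all $i$ and $n$. Choose a smooth projective compactification of $U_\Q$ with strict normal crossings boundary. For suitable $N$, it spreads out to a smooth projective $\Z[1/N]$-scheme $P$ with a relative strict normal crossings divisor $D$ and $P^\circ=U[1/N]$. Take $G=1$. The generic points of $D$ have characteristic $0$, so every local system on $P^\circ_{(x)}$ is tame.
\end{proof}

\section{Proofs of Theorem \ref{T:values} and Theorem \ref{T:roots}}\label{S:proofs}

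\subsection{Reduction to an open stratum}

We prove both parts of Theorem \ref{T:roots} together. Call a locally closed subset $Z\subset S$ \emph{good} if there is a test system for which the conclusion holds whenever $s\in Z(K)$. By Lemma \ref{L:refine}, a finite union of good subsets is good. By Noetherian induction, it suffices to show that every integral closed subscheme $Z=\Spec A/\mathfrak p$ has a good dense open subset.

We choose a finite set of subrings $R\subset\Q$, and for each of them a regular cover of $Z_R$ adapted to $X\times_SZ_R\to Z_R$.
\begin{itemize}
\item For part (1), if $A/\mathfrak p$ has characteristic $p>0$, take $R=\Z_{(p)}$ and use Proposition \ref{P:cover} (2).
\item For part (1), if $A/\mathfrak p$ has characteristic $0$, take $R=\Z[1/N]$ as in Proposition \ref{P:cover} (3). Take also $R=\Z_{(p)}$ for each prime $p\mid N$, and use Proposition \ref{P:cover} (2).
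\item For part (2), take $R=\Z_{(p)}$ and use Proposition \ref{P:cover} (1). If $Z_R$ is empty, there is nothing to prove.
\end{itemize}
For every field $K$ under consideration with $Z(K)\neq\emptyset$, the ring $\O$ is an algebra over one of these rings $R$.

For each $R$, write the open subset in Definition \ref{D:cover} as $U=\Spec B$, where $B=(A/\mathfrak p\otimes R)[1/e_R]$ and $e_R\in A\setminus\mathfrak p$. Let $W$ be the set of functions on $V$ given by Lemma \ref{L:detect}. Let $\TT_R$ be the test system given by Lemma \ref{L:lift} for $(B,V,G,W)$. By Lemma \ref{L:refine}, there is a test system $\TT$ that refines all the $\TT_R$ and also imposes $g(s)\sim g(s')$ when $g$ is one of the $e_R$ or belongs to a fixed finite set of generators of $\mathfrak p$. We show that $\TT$ works on the dense open subset of $Z$ where no $e_R$ vanishes.

\subsection{Proof on the open stratum}

\begin{proof}[\bf Proof of Theorem \ref{T:roots}]
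Let $s$ be a $K$-point of this open subset, integral in the case of part (2), and let $s'$ be $\TT$-equivalent to $s$. Choose $R$ such that $\O$ is an $R$-algebra, and consider the corresponding regular cover. By the choice of $\TT$, both $s$ and $s'$ lie in $U(K)$.

\textit{Step 1. Two congruent lifts.}
Choose $a\in V(\Kb)$ above $s$. It lies in $P(\Ob)$ by the valuative criterion, because $P$ is proper over $R$ in part (1) and over $Z_R$ in part (2). Let $a'\in V(\Kb)$ be the point above $s'$ given by Lemma \ref{L:lift}. By Lemma \ref{L:detect}, the points $a$ and $a'$ are congruent.

\textit{Step 2. The isomorphism.}
Let $n$ be invertible in $\O$. For $c\in P(\Ob)\cap P^\circ(\Kb)$, put
\[
\mathcal H(c):=(R^if_!\Lambda)_{\pi(c)}\ \text{ in part (1)},\qquad\mathcal H(c):=H^i_\Psi(\pi(c),\Lambda)\ \text{ in part (2)}.
\]
If $c$ has reduction $x$, then $\mathcal H(c)$ is the stalk at $c$ of a tame local system on $P^\circ_{(x)}$. In part (1) this is the pull-back of $R^if_!\Lambda$, and in part (2) it is $\mathcal E^i_{P_{(x)}}$. Lemma \ref{L:path} therefore gives an isomorphism $\tau_{c,c'}\colon\mathcal H(c)\to\mathcal H(c')$ for each congruent pair $c,c'$. It is compatible with change of $n$, and in part (1) with cup products.

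The group $\mathcal H(c)$ depends only on $\pi(c)$. So $\mathcal H(gc)=\mathcal H(c)$ for $g\in G$, and each $\sigma\in G_K$ induces a map $\sigma\colon\mathcal H(c)\to\mathcal H(\sigma c)$. The local systems above are canonically attached to the pull-back of $X$, and $G$ acts over $Z$. Hence the last assertion of Lemma \ref{L:path} gives
\begin{equation}\label{E:funct}
\tau_{gc,gc'}=\tau_{c,c'},\qquad\sigma\circ\tau_{c,c'}=\tau_{\sigma c,\sigma c'}\circ\sigma.
\end{equation}

\textit{Step 3. Equivariance.}
The groups $\mathcal H(a)$ and $\mathcal H(a')$ are the two $G_K$-modules to be compared. Let $\sigma\in G_K$. Since $s$ is $K$-rational, $\sigma a$ lies above $s$. So $\sigma a=ga$ for some $g\in G$. By Lemma \ref{L:lift} (2), we have $\sigma a'=ga'$ with the same $g$. Now \eqref{E:funct} yields
\[
\sigma\circ\tau_{a,a'}=\tau_{\sigma a,\sigma a'}\circ\sigma=\tau_{ga,ga'}\circ\sigma=\tau_{a,a'}\circ\sigma.
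\]
Thus $\tau_{a,a'}$ is $G_K$-equivariant. The statement for $\Z_\ell$ follows by taking the limit over $n=\ell^k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:values}]
Apply Proposition \ref{P:Krasner} to the test system of Theorem \ref{T:roots} (1).
\end{proof}

\begin{ex}\label{E:sharp}
Let $A=\Z[u]$, and fix any finite set of polynomials $g\in A$.
\begin{enumerate}
\item One cannot take $M=1$ in Theorem \ref{T:values}. Consider the family $y^2=u$ over $K=\Q_2$, at the points $s=4^k$ and $s'=5\cdot4^k$. For large $k$, the term of lowest degree dominates in each non-zero $g$, so $g(s)\sim g(s')$. But $G_K$ acts trivially on $H^0_c(s,\F_3)$ and non-trivially on $H^0_c(s',\F_3)$.
\item Roots are needed in Theorem \ref{T:roots}. Consider the family $y^p-y=u$ over $K=\F_p((t))$, at the points $s=t^{-pk}-t^{-k}$ and $s'=s+t^{-1}$. For each $g$ that is non-zero modulo $p$, the ratio $g(s')/g(s)$ tends to $1$ as $k\to\infty$. But $X_s$ is split and $X_{s'}$ is totally ramified.
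\end{enumerate}
\end{ex}

\section{Proofs of Theorem \ref{T:semialg} and Corollary \ref{C:density}}\label{S:padic}

In this section $K$ is a finite extension of $\Q_p$. By quantifier elimination \cite{Macintyre,PR}, the semialgebraic sets are exactly the sets that are first-order definable, with parameters, in the valued field $K$.

\begin{proof}[\bf Proof of Theorem \ref{T:semialg}]
By Noetherian induction, it suffices to partition the $K$-points of some dense open subset of each integral closed subscheme $Z\subset S\otimes\Z_{(p)}$. We may assume that $k(Z)$ has characteristic $0$, since otherwise $Z(K)$ is empty.

\textit{Step 1. Choice of a cover.}
Let $\overline\eta$ be a geometric generic point of $Z$, and let $L^i_\ell$ be the quotient of $H^i_c(X_{\overline\eta},\Z_\ell)$ by its torsion. By comparison with singular cohomology, the ranks of all the $L^i_\ell$ are at most some integer $b$. Choose a regular cover as in Proposition \ref{P:cover} (2), such that the absolute Galois group of $k(P)$ acts trivially on $L^i_\ell/\ell^2$ for all $i$ and all primes $\ell\leq b+1$.

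\textit{Step 2. The partition.}
The field $K$ has finitely many extensions of each degree. So there is a finite Galois extension $K'/K$ over which all points of $V(\Kb)$ above $U(K)$ are rational. Let $k'$ be its residue field. Define the \emph{type} of such a point $a$ to be its reduction $x\in P(k')$ together with the set
\[
\{(\sigma,g)\in\Gal(K'/K)\times G\mid\sigma a=ga\}.
\]
There are finitely many types. After choosing a basis of $K'$ over $K$, the field $K'$, its valuation ring and its automorphisms over $K$ are definable in $K$. Hence the set of $s\in U(K)$ that have a lift of a given type is semialgebraic. These sets cover $U(K)$, and we refine them to a partition.

\textit{Step 3. Comparison within a part.}
Let $s,s'$ have lifts $a,a'$ of the same type, with reduction $x$. Let $\mathcal H$ and $\mathcal H'$ be the cohomology groups of degree $i$ at $s$ and $s'$, with coefficients in $\F_\ell$ or in $\Q_\ell$. Let $\mathcal U\subset\Aut(\mathcal H)$ be the image of $\pi_1(P^\circ_{(x)},a)$. Choose any \'etale path $\gamma$ from $a$ to $a'$ in $P^\circ_{(x)}$, and let $\tau\colon\mathcal H\to\mathcal H'$ be the transport along $\gamma$.

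For $\sigma\in G_K$, choose $g\in G$ with $\sigma a=ga$. Then $\sigma a'=ga'$. As in \eqref{E:funct}, the map $\sigma\tau\sigma^{-1}$ is the transport along $g^{-1}\sigma\gamma$, which is again a path from $a$ to $a'$ in $P^\circ_{(x)}$. Therefore
\begin{equation}\label{E:unip}
\tau^{-1}\sigma\tau=u_\sigma\sigma\qquad\text{for some }u_\sigma\in\mathcal U.
\end{equation}
The same argument applied to loops shows that $G_K$ normalizes $\mathcal U$. Define $\mathcal H_0:=0$ and $\mathcal H_{k+1}/\mathcal H_k:=(\mathcal H/\mathcal H_k)^{\mathcal U}$. This filtration is stable under $G_K$ and $\mathcal U$. By \eqref{E:unip}, it is also stable under the action transported from $\mathcal H'$, and the two actions agree on its graded pieces. It remains to show that the filtration is exhaustive.

\textit{Step 4. Unipotence.}
For $\F_\ell$ this is part of Proposition \ref{P:cover} (2). For $\Q_\ell$, the same proposition shows that $\mathcal U$ is a pro-$\ell$ group. So it is a quotient of $\Z_\ell(1)^e$, and in particular commutative. It suffices to show that every $u\in\mathcal U$ is unipotent.

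A lift of the arithmetic Frobenius in $G_{K'}$ fixes $a$ and acts on $\Z_\ell(1)^e$ as multiplication by $q=\#k'$. Thus $u$ is conjugate to $u^q$, and its eigenvalues are roots of unity, as in Grothendieck's monodromy theorem. Their orders are powers of $\ell$. If $\ell>b+1$, a non-trivial such root has degree greater than $b$ over $\Q_\ell$, so it cannot be an eigenvalue. If $\ell\leq b+1$, then $u\equiv1\bmod\ell^2$ on a lattice by Step 1, and again all eigenvalues equal $1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:density}]
The weight-monodromy conjecture holds for $i\leq2$ by \cite{RZ,dJ96}, and for complete intersections by \cite{Scholze}. A pure Frobenius-semisimple Weil--Deligne representation is determined by its underlying representation of the Weil group \cite[Lemma 1.4]{TY}. Hence the Frobenius-semisimplified Weil--Deligne representation of $H^i_c(s,\Q_\ell)$ is constant on each part of the partition in Theorem \ref{T:semialg}. It determines the conductor, the $L$-factor and the root number, so $\Sigma$ is semialgebraic.

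The series is then a rational function $F(T)\in\Q(T)$ by Denef's theorem \cite[Section 7]{Denef}. The boundary of a semialgebraic set lies in a hypersurface and has measure zero. So the measure of $\Sigma$ equals
\[
\lim_{\nu\to\infty}p^{-m\nu}\,\#(\Sigma\bmod p^\nu)=\lim_{T\to p^{-m}}(1-p^mT)F(T)\in\Q.\qedhere
\]
\end{proof}

\appendix

\section{Leading terms of algebraic functions}\label{S:app}

We prove a form of Krasner's lemma with bounded relative precision. It is close to the results of \cite{Basarab,Kuhlmann}. We include a proof because we need Galois equivariance and uniformity in the field.

\begin{prop}\label{P:Krasner}
Let $\TT=(Q,H)$ be a test system over $A$. There are $M\geq1$ and a finite set $\Gamma\subset A$ such that, for every Henselian valued field $K$, any two points $s,s'\in S(K)$ with $g(s')\in g(s)(1+M\m)$ for all $g\in\Gamma$ are $\TT$-equivalent.
\end{prop}

\begin{lem}\label{L:extend}
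Let $\Omega$ be an algebraically closed valued field of residue characteristic $0$. Call an embedding $\phi\colon F\to\Omega$ of a subfield $F\subset\Omega$ \emph{small} if $\phi(y)\sim y$ for all $y\in F$. A small embedding of $F$ has a unique small extension to each algebraic extension of $F$ in $\Omega$.
\end{lem}

\begin{proof}
It suffices to treat the algebraic closure $\overline F$ of $F$ in $\Omega$. We use standard facts on valued fields from \cite{EP}.

\textit{Existence.} By Zorn's lemma, we may assume that $\phi$ has no small extension to a larger algebraic extension of $F$. Note that $\phi$ preserves the valuation. So it extends to a valued embedding of the Henselization of $F$. The Henselization is an immediate extension, so each of its elements has the same leading term as an element of $F$. This extension of $\phi$ is therefore small, and $F$ is Henselian.

Suppose that the residue field of $F$ is not algebraically closed. Lift a monic irreducible polynomial of degree greater than $1$ over it to a monic polynomial $\rho$ over the valuation ring of $F$. The polynomials $\rho$ and $\phi(\rho)$ have the same reduction, so they have roots $z$ and $z'$ with the same residue. Each non-zero element of $F(z)$ has the form $c\,v(z)$, where $c\in F^\times$, the polynomial $v$ has integral coefficients, and $v(z)$ is a unit. Hence $z\mapsto z'$ defines a small extension, a contradiction.

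Suppose that the value of some $c\in F^\times$ is not divisible by a prime $l$ in the value group of $F$. Choose $z$ with $z^l=c$, and then $z'\sim z$ with $z'^l=\phi(c)$. In a sum $\sum_{k<l}c_kz^k$ with $c_k\in F$, the non-zero terms have distinct values. Hence $z\mapsto z'$ defines a small extension, again a contradiction.

A Henselian field with divisible value group and algebraically closed residue field of characteristic $0$ is algebraically closed. So $F=\overline F$.

\textit{Uniqueness.} Two small extensions $\phi_1,\phi_2$ to $\overline F$ have the same image. The automorphism $\sigma:=\phi_2^{-1}\phi_1\in\Gal(\overline F/F)$ is small. Suppose that $y:=\sigma z-z\neq0$ for some $z$, and choose $k\geq1$ with $\sigma^kz=z$. Then $\sum_{j<k}\sigma^j(y)/y=0$, while each summand has residue $1$. This is impossible in residue characteristic $0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:Krasner}]
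Write the countable ring $A$ as an increasing union of finite sets $\Gamma_\nu$, each of which generates $A$. Suppose that the proposition fails. Then, for each $\nu\geq1$, there are a Henselian valued field $K_\nu$ and points $s_\nu,s'_\nu\in S(K_\nu)$ that satisfy the hypothesis for $(\nu!,\Gamma_\nu)$ and are not $\TT$-equivalent. In particular $s_\nu\neq s'_\nu$, so $\nu!\neq0$ in $K_\nu$. Let $d=\deg Q$. For $\nu\geq d$, the splitting field $L_\nu$ of $Q_{s_\nu}Q_{s'_\nu}$ is Galois over $K_\nu$, of degree at most $(d!)^2$.

Take ultraproducts with respect to a non-principal ultrafilter. We obtain a finite Galois extension $L/K$ of valued fields of characteristic $0$ and points $s,s'\in S(K)$, such that $Q_s$ and $Q_{s'}$ split in $L$. The group $\Gal(L/K)$ is the ultraproduct of the groups $\Gal(L_\nu/K_\nu)$. It preserves the valuation ring $\O_L$, since each $K_\nu$ is Henselian.

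The ring $\O_L\otimes\Q$ is a Galois stable valuation ring of $L$ of residue characteristic $0$. Its maximal ideal is
\[
\mathfrak n=\bigcap_{k\geq1}k\,\m_L\subset\m_L.
\]
Extend this coarser valuation to an algebraic closure $\Omega$ of $L$. By construction $g(s')\in g(s)(1+\mathfrak n)$ for all $g\in A$. Hence $g(s)\mapsto g(s')$ defines a small embedding $\phi$ of the fraction field $F\subset K$ of $s(A)$, with image in $K$.

Write $Q_s=\prod_i(T-\alpha_i)$. Extend $\phi$ to $F':=F(\alpha_1,\dots,\alpha_d)$ by Lemma \ref{L:extend}, and put $\alpha'_i:=\phi(\alpha_i)$. Then $Q_{s'}=\prod_i(T-\alpha'_i)$, so $\alpha'_i\in L$. For $h\in H$ we have
\[
h(s',\alpha')=\phi(h(s,\alpha))\in h(s,\alpha)(1+\m_L).
\]
For $\sigma\in\Gal(L/K)$, the map $\sigma^{-1}\phi\sigma$ is another small extension of $\phi|_F$ to $F'$. By uniqueness it equals $\phi$. Hence $\sigma\alpha_i=\alpha_j$ if and only if $\sigma\alpha'_i=\alpha'_j$.

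These are finitely many conditions. By \L o\'s's theorem they hold in $L_\nu$ for some $\nu\geq d$, with representatives of the $\alpha_i$ and $\alpha'_i$. Then $s_\nu$ and $s'_\nu$ are $\TT$-equivalent, a contradiction.
\end{proof}

\end{document}
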